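# Smoothness and singularities of moduli spaces of special Lagrangians and Kähler-Einstein structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local structure of the moduli space of pairs of a Kähler-Einstein structure and a compact special Lagrangian with any number of components. This space is Hausdorff, and a relative period map embeds it locally as a real analytic set. It is always smooth if and only if the complex dimension $n$ is at most three. For every $n\ge4$, two components suffice to make it singular, even with holonomy $SU(n)$. Up to homeomorphism and a Euclidean factor, every real analytic singularity occurs.

## §0. Introduction

Compact special Lagrangians deform without obstruction by a theorem of McLean [15], and so do Calabi-Yau manifolds by the theorem of Tian and Todorov [18], [19]. Goto [7] combined the two deformation problems in a moduli space of pairs. We determine how far the smoothness of this space survives when the special Lagrangian has several components, and what replaces it when it fails.

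We first fix notation. Let $X$ be a compact connected manifold of real dimension $2n$. As in [7], a *Kähler-Einstein structure* is a pair $\Phi=(\Omega,\omega)$ of a holomorphic volume form and a Kähler form, for some complex structure on $X$, with $\Omega\wedge\bar\Omega=c_n\omega^n$. Here $c_n$ is the constant given by the standard forms on $\mathbb C^n$. A compact $n$-dimensional submanifold $M$ is *special Lagrangian* if
$$\omega|_M=0,\qquad \operatorname{Im}\Omega|_M=0 .$$
Submanifolds are embedded and have no boundary, but need not be connected. Let $\mathfrak M(X,M)$ be the space of structures for which $M$ is special Lagrangian, divided by the identity component of the group of diffeomorphisms preserving $M$.

The main theorem of [7] says that the moduli space of pairs is a Hausdorff smooth manifold, modelled on a cohomology group $H^1(\#_{X,M})$ and locally embedded in relative cohomology. Two provisos are needed. First, the group used there is slightly larger than ours and can create finite quotient singularities (Remark 2-2). Second, the theorem is stated for every compact $M$, but its proof requires $M$ to be connected. Indeed, [7, Lemma 4-1-14] needs every class in $H^n(M,\mathbb R)$ to be a variation of $[\operatorname{Im}\Omega]|_M$, and the argument produces only the class of the volume form.

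The Hausdorff property and the local embedding do not depend on connectedness.

**Theorem** (Theorem 1-5). *For every $M$, the space $\mathfrak M(X,M)$ is Hausdorff. The period map embeds it locally as a real analytic subset of $H^n(X,\mathbb C)\oplus H^2(X,M;\mathbb R)$.*

Smoothness extends as follows.

**Theorem** (Theorem 1-6). *The space $\mathfrak M(X,M)$ is a smooth manifold of dimension $\dim H^1(\#_{X,M})$ if $M$ is connected, or if $n\le3$, or if $n=4$ and no component of $M$ has positive Euler characteristic.*

The bounds on the dimension and on the number of components are sharp.

**Theorem** (Theorems 4-1-2 and 4-2-1). *For every $n\ge4$ there are a projective manifold $X$ with holonomy $SU(n)$ and a special Lagrangian $M$ with two components such that $\mathfrak M(X,M)$ is not a topological manifold. For every $n\ge5$ there is also such an example in which $M$ consists of four tori.*

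In high dimensions, real analyticity is the only restriction on the singularities.

**Theorem** (Theorem 4-2-3 and Corollary 4-2-4). *Let $V$ be a germ of a real analytic set. For all sufficiently large $n$ there are a projective manifold $X$ with holonomy $SU(n)$ and a disjoint union $M$ of special Lagrangian tori such that some germ of $\mathfrak M(X,M)$ is homeomorphic to $V\times\mathbb R^d$, for some $d$. If $V$ is defined by polynomials over $\mathbb Q$, this can be made an isomorphism of real analytic spaces, nilpotents included.*

These singularities also occur in the quotient used in [7] (Theorem 1-7). We do not determine which germs occur for a fixed $n\ge4$ or for a fixed number of components.

Apart from [7], the closest earlier results are those of Marshall [14] and Joyce [10]. They deform a special Lagrangian over any smooth family of structures along which $[\omega]|_M$ and $[\operatorname{Im}\Omega]|_M$ vanish. Our first theorem combines their argument with Goto's slice. The remaining question is whether the locus defined by these two conditions is itself smooth. For holonomy $SU(3)$, our answer reflects the known fact that $[\operatorname{Im}\Omega]$ is a local coordinate on the space of holomorphic volume forms [9]. For holomorphic Lagrangians in hyperkähler manifolds, the conditions are linear in the period, and Voisin [22] and Lehn [12] prove smoothness for smooth and normal crossing subvarieties respectively.

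The last theorem is in the tradition of Mnëv [16], Kapovich-Millson [11] and Vakil [21], from which we take the idea of encoding arithmetic in a configuration. The ambient manifolds are those of Cynk and Hulek [4]. Perturbing flat tori into a Kummer-type resolution goes back to Lu [13]. The angle conditions for products of circles are familiar from intersecting branes [3].

In section 1 we define the moduli space and state the general theorems, which are proved in section 2. In section 3 we describe the Kummer-type manifolds and reduce their moduli spaces of pairs to explicit period equations. In section 4 we construct the singular examples.

## §1. Moduli spaces of pairs

Spaces of forms and of diffeomorphisms carry the $C^\infty$ topology. Cohomology has real coefficients unless stated otherwise.

**Definition 1-1.** Let $\widetilde{\mathfrak M}(X,M)$ be the set of Kähler-Einstein structures for which $M$ is special Lagrangian. Put
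$$\operatorname{Diff}_0(X,M)=\{f\in\operatorname{Diff}_0(X)\mid f(M)=M\},$$
and let $\mathcal G$ be its identity component. We set
$$\mathfrak M(X,M)=\widetilde{\mathfrak M}(X,M)/\mathcal G,\qquad \mathfrak M_{KE}(X,M)=\widetilde{\mathfrak M}(X,M)/\operatorname{Diff}_0(X,M).$$
The second quotient is the one in [7]. The *period map* is
$$P:\mathfrak M(X,M)\to H^n(X,\mathbb C)\oplus H^2(X,M),\qquad P[\Phi]=([\Omega],[\omega]).$$

The subgroup $\mathcal G$ is open in $\operatorname{Diff}_0(X,M)$, as one sees from the exponential map of a metric for which $M$ is totally geodesic.

We use the standard description of Kähler-Einstein structures near a given one; see [18], [19], [7, §§2–3] and [8]. All parameter spaces below are germs.

**Proposition 1-2.** *Let $\Phi^0=(\Omega^0,\omega^0)$ be a Kähler-Einstein structure. There is a smooth family $\Phi_s=(\Omega_s,\omega_s)$, $s\in S$, with $\Phi_0=\Phi^0$ and the following properties.*

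1. *Every Kähler-Einstein structure $\Phi$ near $\Phi^0$ is of the form $f^*\Phi_s$, where $(f,s)\to(\mathrm{id},0)$ as $\Phi\to\Phi^0$.*
2. *The compact Lie group $I=\{f\in\operatorname{Diff}_0(X)\mid f^*\Phi^0=\Phi^0\}$ fixes every $\Phi_s$.*
3. *The classes of holomorphic volume forms on small deformations of $X$ form a complex submanifold $B\subset H^n(X,\mathbb C)$, with tangent space $F=H^{n,0}\oplus H^{n-1,1}$ at $[\Omega^0]$. Taking classes identifies $S$ with the real analytic submanifold of $B\times H^2(X)$ defined by $[\Omega][\omega]=0$ and $[\Omega][\bar\Omega]=c_n[\omega]^n$. The space $T_0S$ consists of the $(\alpha,\beta)\in F\oplus H^2(X)$ satisfying, in cohomology,*
$$\alpha\,\omega^0+\Omega^0\beta=0,\qquad \alpha\,\overline{\Omega^0}+\Omega^0\bar\alpha=nc_n\,\beta\,(\omega^0)^{n-1}. \tag{1}$$

Now let $\Phi^0\in\widetilde{\mathfrak M}(X,M)$. Let $M_1,\dots,M_k$ be the components of $M$, oriented by $\operatorname{Re}\Omega^0$. Let $r_j$ be the rank of $H^j(X)\to H^j(M)$.

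**Lemma 1-3.** *The set $S'=\{s\in S\mid[\omega_s]|_M=0\}$ is a real analytic submanifold of codimension $r_2$. Its tangent space at $0$ contains $(i\Omega^0,0)$, and $(\alpha,0)$ for every primitive $\alpha\in H^{n-1,1}$.*

*Proof.* Let $\beta\in H^2(X)$. The class $\Omega^0\beta$ lies in $H^{n,2}$, which equals $\omega^0H^{n-1,1}$ by the hard Lefschetz theorem. So the first equation of (1) has a solution $\alpha\in H^{n-1,1}$. Adding a real multiple of $\Omega^0$ solves the second equation. Hence $S\to H^2(X)$ is a submersion, which gives the first assertion. The listed vectors satisfy (1) with $\beta=0$. ∎

**Definition 1-4.** Let $\hat S\subset S'$ be the real analytic subspace defined by the functions
$$\lambda_\mu(s)=\operatorname{Im}\int_{M_\mu}\Omega_s,\qquad \mu=1,\dots,k.$$
Put $C=\operatorname{Coker}(H^1(X)\to H^1(M))$. The *local model* at $\Phi^0$ is the germ of $\hat S\times C$ at the origin. Let $W\subset H_n(X,\mathbb R)$ be the span of the classes $[M_\mu]$, and put
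$$\operatorname{Ob}(\Phi^0)=\{\gamma\in W\mid\langle\alpha,\gamma\rangle=0\text{ for all }\alpha\in F\}.$$

By the exact sequence (6) of [7, §4-1], the group $H^1(\#_{X,M})$ is an extension of the Zariski tangent space $T_0\hat S$ by $C$. It therefore has the dimension of the Zariski tangent space of the local model.

The following theorems are proved in section 2.

**Theorem 1-5.** *The space $\mathfrak M(X,M)$ is Hausdorff. The map $P$ sends a neighbourhood of $[\Phi^0]$ homeomorphically onto a real analytic set isomorphic to the local model.*

We give each germ of $\mathfrak M(X,M)$ the analytic structure of its local model.

**Theorem 1-6.** *If $\operatorname{Ob}(\Phi^0)=0$, then $\mathfrak M(X,M)$ is smooth near $[\Phi^0]$, of dimension*
$$\dim H^1(\#_{X,M})=2h^{n-1,1}+h^{1,1}+1+b_1(M)-r_1-r_2-r_n .$$
*The hypothesis holds at every point in each of the following cases:*

1. *$M$ is connected;*
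2. *$n\le3$;*
3. *$n=4$ and $\chi(M_\mu)\le0$ for all $\mu$.*

**Theorem 1-7.** *The germ of $\mathfrak M_{KE}(X,M)$ at the class of $\Phi^0$ is $\hat S\times(C/\Gamma)$, where $\Gamma$ is a finite group acting linearly on $C$. In particular, the local model at $\Phi^0$ is also the germ of $\mathfrak M_{KE}(X,M)$ at some point.*

## §2. Proof of theorems

We first allow each component to have its own phase. The next lemma is the parameter version of McLean's theorem [15]; compare [14] and [10].

**Lemma 2-1.** *Let $M$ be a compact special Lagrangian for a Kähler-Einstein structure $\Phi^0$ defined on a neighbourhood of $M$. Let $\Phi=(\Omega,\omega)$ be a sufficiently close structure on that neighbourhood, with $[\omega]|_M=0$. Put $\theta_\mu=\arg\int_{M_\mu}\Omega$, chosen near $0$.*

*The submanifolds near $M$ on whose $\mu$-th component $\omega$ and $\operatorname{Im}(e^{-i\theta_\mu}\Omega)$ vanish form a family $M(\Phi,a)$, with $a$ near $0$ in $H^1(M)$. This family is continuous in $\Phi$, and smooth in $a$ and in any smooth parameters of $\Phi$. We have $M(\Phi^0,0)=M$, and the normal velocity $v$ of $M(\Phi^0,ta)$ at $t=0$ satisfies $[(v\lrcorner\,\omega^0)|_M]=a$.*

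*If all $\theta_\mu$ vanish, these are exactly the special Lagrangians of $\Phi$ near $M$. Otherwise there are none.*

*Proof.* Regard $(\theta_\mu)$ as a locally constant function $\theta$ on $M$. For a small normal field $v$ of class $C^{1,1/2}$, consider
$$\big((\exp v)^*\omega,\ \operatorname{Im}(e^{-i\theta}(\exp v)^*\Omega)\big).$$
The first form is exact by hypothesis. The second is exact because its integral over each component is zero. We thus have a map into the Banach space of pairs of exact forms of class $C^{0,1/2}$.

Identify $v$ with the one-form $\eta=(v\lrcorner\,\omega^0)|_M$. The derivative in $v$ at $(\Phi^0,0)$ is $\eta\mapsto(d\eta,\pm d{*}\eta)$. By Hodge theory it is surjective, and its kernel consists of the harmonic forms. The implicit function theorem and elliptic regularity give the family. Finally, if $\Phi$ has a special Lagrangian near $M$, then every $\int_{M_\mu}\Omega$ is real. ∎

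*Proof of Theorem 1-5.* The group $\operatorname{Diff}(X)$ acts properly on Riemannian metrics [5]. Hence its closed subgroup $\mathcal G$ acts properly on $\widetilde{\mathfrak M}(X,M)$, and the quotient is Hausdorff.

Let $\mathcal N$ be the manifold of pairs $(s,M(\Phi_s,a))$, with coordinates $(s,a)\in S'\times H^1(M)$. Choose diffeomorphisms $f_{s,a}$ of $X$, smooth in $(s,a)$, with $f_{0,0}=\mathrm{id}$ and $f_{s,a}(M)=M(\Phi_s,a)$. Choose a complement $C'$ to the image of $H^1(X)$ in $H^1(M)$. Let $\mathcal N'\subset\mathcal N$ be given by $a\in C'$.

Consider
$$\mathcal A=\{(s,\xi)\in S'\times H^2(X,M)\mid \xi\text{ maps to }[\omega_s]\in H^2(X)\}.$$
A linear splitting of the exact sequence
$$0\to C\to H^2(X,M)\to\operatorname{Ker}(H^2(X)\to H^2(M))\to0 \tag{2}$$
identifies $\mathcal A$ with $S'\times C$. Define $p:\mathcal N'\to\mathcal A$ by $p(s,a)=(s,[f_{s,a}^*\omega_s])$. By Cartan's formula, its derivative in $a$ at the origin is the connecting map $H^1(M)\to H^2(X,M)$, restricted to $C'$. So $p$ is a local diffeomorphism.

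By Lemma 2-1 there is a continuous map
$$\psi:\hat S\times C'\to\mathfrak M(X,M),\qquad\psi(s,a)=[f_{s,a}^*\Phi_s].$$
Proposition 1-2 (3) embeds $\mathcal A$ analytically in the target of $P$, and under this embedding $P\circ\psi=p$. Hence $\psi$ is a homeomorphism onto its image, and $P$ identifies that image with the local model. It remains to show that the image is a neighbourhood of $[\Phi^0]$.

By Proposition 1-2 (2), elements of $I$ near the identity act on $\mathcal N$ by moving the submanifold. Every harmonic one-form on the Ricci-flat manifold $X$ is parallel. It is therefore $V\lrcorner\,\omega^0$ for a parallel vector field $V$, whose flow lies in $I$. So the tangent space to the orbit of the origin contains the image of $H^1(X)$ in $H^1(M)$. Thus $I\times\mathcal N'\to\mathcal N$ is a submersion at $(\mathrm{id},0)$.

Let $\Phi\in\widetilde{\mathfrak M}(X,M)$ be near $\Phi^0$, and write $\Phi=f^*\Phi_s$ as in Proposition 1-2 (1). Then $f(M)$ is special Lagrangian for $\Phi_s$. Hence $s\in\hat S$ and $f(M)=M(\Phi_s,a)$ for some small $a$. After composing $f$ with a small element of $I$, we may assume that $a\in C'$. The map $f_{s,a}^{-1}f$ preserves $M$ and is near the identity, so it lies in $\mathcal G$. Therefore $[\Phi]=\psi(s,a)$. ∎

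*Proof of Theorem 1-6.* The space $\hat S$ is the zero locus of the map
$$\lambda:S'\to W^*,\qquad\lambda(s)(\gamma)=\operatorname{Im}\langle[\Omega_s],\gamma\rangle .$$
Suppose that $\gamma\in W$ annihilates the image of $d\lambda_0$. The number $\langle\Omega^0,\gamma\rangle$ is real, and the tangent vector $(i\Omega^0,0)$ shows that it is zero. The primitive part of $H^{n-1,1}$ is a complex vector space, so by Lemma 1-3 it is annihilated by $\gamma$. Since $M$ is Lagrangian, $\gamma$ also annihilates $\omega^0H^{n-2}(X,\mathbb C)$. Hence $\gamma\in\operatorname{Ob}(\Phi^0)$.

If $\operatorname{Ob}(\Phi^0)=0$, then $\lambda$ is therefore a submersion. The dimension formula follows from $\dim S=2h^{n-1,1}+h^{1,1}+1$ and $\dim W=r_n$. The resulting charts are compatible, since $P$ is a smooth embedding on each of them.

Now let $\gamma=\sum t_\mu[M_\mu]\in\operatorname{Ob}(\Phi^0)$. In case 1 we have $t_1\operatorname{Vol}(M)=0$, so $\gamma=0$. In case 2 we have $F+\bar F=H^n(X,\mathbb C)$, and $\gamma$ is real, so again $\gamma=0$.

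In case 3 the Poincaré dual of $\gamma$ is a real primitive class of type $(2,2)$. If $\gamma\ne0$, the Hodge-Riemann relations give $\gamma\cdot\gamma>0$. But the components are disjoint, and a Lagrangian in a complex fourfold has self-intersection equal to its Euler characteristic. Thus
$$\gamma\cdot\gamma=\sum t_\mu^2\,\chi(M_\mu)\le0,$$
and $\gamma=0$. ∎

*Proof of Theorem 1-7.* The discrete group $\operatorname{Diff}_0(X,M)/\mathcal G$ acts properly on $\mathfrak M(X,M)$, again by [5]. Near $[\Phi^0]$, the quotient is therefore the quotient by the finite stabilizer $\Gamma$. The map $P$ is equivariant, and $\Gamma$ acts trivially on $H^*(X)$. If the splitting of (2) is chosen equivariantly, then $\Gamma$ acts only on the factor $C$, and it acts linearly. For the last assertion, take a point $(0,c)$ such that $c$ has trivial stabilizer in the image of $\Gamma$ in $GL(C)$. ∎

**Remark 2-2.** The group $\Gamma$ can matter even when $M$ is connected. Let $X\to J$ be an isogeny of degree three onto the Jacobian of a genus two curve, and let $M$ be the preimage of that curve. Then $M$ is a connected curve of genus four, and it is special Lagrangian after hyperkähler rotation. Here $\Gamma=\mathbb Z/3$ consists of the translations preserving $M$. It acts on $C\cong\mathbb R^4$ without nonzero fixed vectors. The local homology of $\mathfrak M_{KE}(X,M)$ therefore has 3-torsion, so that space is not a manifold.

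## §3-1. Calabi-Yau manifolds of Kummer type

Let $\mathfrak H$ be the upper half plane. For $\tau\in\mathfrak H^n$, let $E_j$ be the torus $\mathbb R^2/\mathbb Z^2$ with complex coordinate $z_j=x_j+\tau_jy_j$. On $A_\tau=E_1\times\dots\times E_n$ put
$$\Omega_\tau=dz_1\wedge\dots\wedge dz_n,\qquad\omega_A=\sum dx_j\wedge dy_j .$$
Let $G\cong(\mathbb Z/2)^{n-1}$ be the group changing the signs of an even number of coordinates. Let $A^\circ$ be the set of points none of whose coordinates is 2-torsion. As a real manifold $A^\circ$ is independent of $\tau$, and $G$ acts freely on it.

The following resolutions are those of Cynk and Hulek [4]. We include the computation of the invariants that we need.

**Proposition 3-1-1.** *Let $n\ge3$. There is a smooth holomorphic family of projective crepant resolutions $\rho:X_\tau\to A_\tau/G$, which are isomorphisms over $A^\circ/G$. The manifold $X_\tau$ is simply connected, and*
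$$h^{p,0}=0\quad(0<p<n),\qquad h^{n-1,1}=n .$$
*Every Ricci-flat Kähler metric on $X_\tau$ has holonomy $SU(n)$.*

*Proof.* We construct projective manifolds $X_j$ with an involution $\iota_j$ which reverses the holomorphic volume form and whose fixed locus is a nonempty smooth divisor $D_j$. Start with $(X_1,\iota_1)=(E_1,-1)$. To obtain $X_{j+1}$, blow up $D_j\times E_{j+1}[2]$ in $X_j\times E_{j+1}$ and divide by $\iota_j\times(-1)$. Let $\iota_{j+1}$ be induced by $\iota_j\times1$.

Transversally to the centre, this is the crepant resolution of $\mathbb C^2/\pm1$. It has charts $(\xi^2,\eta/\xi)$ and $(\eta^2,\xi/\eta)$, and $\iota_{j+1}$ is a reflection in each chart. So the induction continues, and it can be carried out in families. We take $X_\tau=X_n$.

Put $Q_j=X_j/\iota_j$. The same charts show that $Q_{j+1}$ is the blow-up of $Q_j\times\mathbb P^1$ along four copies of $D_j$. They also show that $D_{j+1}$ is the disjoint union of $D_j\times\mathbb P^1$ and four copies of $Q_j$. By induction, all the cohomology of $Q_j$ and $D_j$ is of type $(p,p)$.

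Both involutions act trivially on the cohomology added by the blow-up. The anti-invariant parts therefore satisfy $H^*(X_{j+1})^-=H^*(X_j)^-\otimes H^1(E_{j+1})$. Hence
$$H^*(X_n)=H^*(Q_n)\oplus\bigotimes_{j=1}^nH^1(E_j),$$
which gives the Hodge numbers.

The surface $X_2$ is a Kummer K3 surface. If $X_j$ is simply connected, then $X_{j+1}$ is the quotient of a simply connected blow-up of $X_j\times\mathbb C$ by $\mathbb Z^2\rtimes\mathbb Z/2$. This group is generated by elements with fixed points, so the quotient is simply connected [1]. The assertion on holonomy now follows from the decomposition theorem [2]. ∎

## §3-2. Kähler-Einstein structures on the resolutions

Fix $\tau^0\in\mathfrak H^n$ and put $X=X_{\tau^0}$. Let $H$ be an ample divisor on $X$. Since $A_{\tau^0}/G$ is $\mathbb Q$-factorial, $D=\rho^*\rho_*H-H$ is an exceptional $\mathbb Q$-divisor, and $-D$ is $\rho$-ample. Thus
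$$\kappa_\varepsilon=\rho^*[\omega_A]-\varepsilon[D]$$
is a Kähler class for small $\varepsilon>0$. Let $\omega_\varepsilon$ be its Ricci-flat Kähler form.

**Lemma 3-2-1.** *As $\varepsilon\to0$, the forms $\omega_\varepsilon$ converge to $\omega_A$ in $C^\infty$ on compact subsets of $A^\circ/G$.*

*Proof.* We use a theorem of Tosatti [20]. Suppose that a path of ample real classes on a projective Calabi-Yau manifold tends to the pullback of an ample class under a birational contraction. Then the Ricci-flat metrics converge smoothly, off the exceptional locus, to the singular Ricci-flat metric of the contraction. That metric is the unique one with bounded potentials in its class [6]. Here it is the flat orbifold metric $\omega_A$. ∎

**Proposition 3-2-2.** *Let $L_1,\dots,L_k\subset A^\circ$ be compact connected $n$-dimensional submanifolds on which $\omega_A$ and $\operatorname{Im}\Omega_{\tau^0}$ vanish. Assume that, for $g\in G$,*
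$$gL_\mu\cap L_\nu=\emptyset\quad\text{unless }\mu=\nu\text{ and }gL_\mu=L_\mu. \tag{3}$$
*Let $M\subset X$ be the image of their union, and put $Z_\mu(\tau)=\int_{L_\mu}\Omega_\tau$. Then $M$ is special Lagrangian for some Kähler-Einstein structure on $X$ with holonomy $SU(n)$. The local model at this structure is the product of a Euclidean germ with the germ at $\tau^0$ of*
$$\{\tau\in\mathfrak H^n\mid\operatorname{Im}(Z_\mu/Z_1)=0,\ \mu=2,\dots,k\}. \tag{4}$$

*Proof.* By (3) and freeness of the action, $M$ is a submanifold with $k$ components. Choose $t_\varepsilon>0$ so that $(t_\varepsilon\Omega_{\tau^0},\omega_\varepsilon)$ is a Kähler-Einstein structure. By Lemma 3-2-1, these structures converge near $M$ to a flat one for which $M$ is special Lagrangian.

Since $M$ misses $D$, we have $\kappa_\varepsilon|_M=0$. The periods of $t_\varepsilon\Omega_{\tau^0}$ over the components are real. For small $\varepsilon$, Lemma 2-1 therefore gives a special Lagrangian isotopic to $M$. Pulling back by an ambient isotopy, we obtain $\Phi^0\in\widetilde{\mathfrak M}(X,M)$ with the same cohomology classes.

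The map $(t,\tau)\mapsto t[\Omega_\tau]$ from $\mathbb C^*\times\mathfrak H^n$ is an immersion, because $t$ and the $t\tau_j$ are periods over tori in $A^\circ$. As $\dim_{\mathbb C}B=n+1$, this map parametrizes $B$. Since $h^{2,0}=0$, the equation $[\Omega][\omega]=0$ holds automatically, and the volume equation determines $|t|$. Thus $S'$ has analytic coordinates
$$\tau,\qquad\theta=\arg t,\qquad[\omega]\in\operatorname{Ker}(H^2(X)\to H^2(M)).$$
Orient $L_\mu$ so that $Z_\mu(\tau^0)>0$. Then $\lambda_\mu$ is a unit times $\theta+\arg Z_\mu(\tau)$. Eliminating $\theta$ by the first equation gives (4). ∎

## §4. Special Lagrangians with singular moduli spaces

### §4-1. Two components

In this subsection $\tau^0=(i,\dots,i)$. We begin with two surfaces in $E_1\times E_2$.

**Lemma 4-1-1.** *There are disjoint compact connected Lagrangian surfaces $\Sigma,\Sigma'\subset E_1\times E_2$ with the following properties.*

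1. *Both are invariant under all sign changes of $z_1,z_2$, and neither contains a point with a 2-torsion coordinate.*
2. *The form $dz_1\wedge dz_2$ is real on $\Sigma$ and imaginary on $\Sigma'$.*
3. *The periods of $(dx_1+\tau_1dy_1)\wedge(dx_2+\tau_2dy_2)$ over $\Sigma$ and $\Sigma'$ are $4(1-\tau_1\tau_2)$ and $4(\tau_1+\tau_2)$ respectively.*

*Proof.* Put $u=x_1+ix_2$ and $v=y_1-iy_2$, both in $\mathbb C/\mathbb Z[i]$. Then
$$du\wedge dv=dx_1\wedge dy_1+dx_2\wedge dy_2-i\operatorname{Im}(dz_1\wedge dz_2).$$
So a curve which is holomorphic in $(u,v)$ is Lagrangian, and $dz_1\wedge dz_2$ is real on it.

Let $\wp$ be the Weierstrass function of $\mathbb Z[i]$. For $0<a<1/2$ put
$$h_a(u)=\wp(u)^2-\wp(a+ia)^2 .$$
Recall that $\wp(iu)=-\wp(u)$ and $\wp(\bar u)=\overline{\wp(u)}$. Hence $h_a$ is even and commutes with conjugation. Its zeros are the four points $\pm a\pm ia$, and they are simple.

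Consider the pencil of curves $\Sigma_{a,\delta}=\{h_a(u)h_a(v)=\delta\}$. Its member
$$\Sigma_{a,0}=\{x_1,x_2\in\{\pm a\}\}\ \cup\ \{y_1,y_2\in\{\pm a\}\}$$
is a connected nodal union of eight tori. At each node, $h_a(u)$ and $h_a(v)$ are local coordinates. So $\Sigma_{a,\delta}$ is smooth and connected for small $\delta\ne0$. The sign changes act by $(u,v)\mapsto\pm(u,v)$ and $\pm(\bar u,\bar v)$, so they preserve this curve when $\delta$ is real.

Let $R(z_1,z_2)=(z_1,iz_2)$, and choose $b\ne a$ in $(0,1/2)$. Then
$$R\Sigma_{b,0}=\{x_1,y_2\in\{\pm b\}\}\ \cup\ \{y_1,x_2\in\{\pm b\}\}.$$
Each torus of $\Sigma_{a,0}$ and each torus of $R\Sigma_{b,0}$ prescribe different values for some common coordinate. So the two unions are disjoint. Neither contains a point with a 2-torsion coordinate. For small real $\delta\ne0$, the surfaces $\Sigma=\Sigma_{a,\delta}$ and $\Sigma'=R\Sigma_{b,\delta}$ are therefore disjoint and satisfy 1 and 2.

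The class of $\Sigma$ is four times the sum of the $u$-torus and the $v$-torus. These are oriented by $dx_1\wedge dx_2$ and $-dy_1\wedge dy_2$, so their periods are $1$ and $-\tau_1\tau_2$. Since $R^*(dx_2+\tau_2dy_2)=\tau_2dx_2-dy_2$, their images under $R$ have periods $\tau_2$ and $\tau_1$. This proves 3. ∎

**Theorem 4-1-2.** *For every $n\ge4$, the manifold $X_{\tau^0}$ contains a special Lagrangian $M$ with two components for which a local model is*
$$\mathbb R^d\times\{(\xi,\eta)\in\mathbb R^4\times\mathbb R^4\mid|\xi|^2=|\eta|^2\}.$$
*Neither $\mathfrak M(X,M)$ nor $\mathfrak M_{KE}(X,M)$ is a topological manifold.*

*Proof.* Let $\ell$ be the circle $\{y=1/4\}$, which is disjoint from $-\ell$. Put
$$L_1=\Sigma\times\Sigma\times\ell^{\,n-4},\qquad L_2=\Sigma'\times\Sigma'\times\ell^{\,n-4}.$$
By Lemma 4-1-1, both are Lagrangian submanifolds of $A^\circ$ on which $\Omega_{\tau^0}$ is real, and (3) holds. Give $L_2$ the opposite of the product orientation.

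Introduce coordinates $w_j$ centred at $\tau^0$ by $\tau_j=i(1-w_j)/(1+w_j)$. Then
$$\frac{Z_2}{Z_1}=-\frac{\tau_1+\tau_2}{1-\tau_1\tau_2}\cdot\frac{\tau_3+\tau_4}{1-\tau_3\tau_4}=\frac{1-w_1w_2}{1+w_1w_2}\cdot\frac{1-w_3w_4}{1+w_3w_4}.$$
Hence
$$\arg(Z_2/Z_1)=-2\operatorname{Im}(w_1w_2+w_3w_4)+O(|w|^6).$$
This function depends only on $w_1,\dots,w_4$. In these variables it has a nondegenerate critical point of signature $(4,4)$. Proposition 3-2-2 and the Morse lemma give the local model.

The second factor of the model is the cone over $S^3\times S^3$. The local homology at the origin is therefore a shift of $\tilde H_*(S^3\times S^3)$. It has total rank three, whereas the local homology of a manifold has rank one. Theorems 1-5 and 1-7 finish the proof. ∎

### §4-2. Unions of tori

Suppose that each $L_\mu$ is a product of closed geodesics $\ell_{\mu j}\subset E_j$ missing the 2-torsion points. Such a geodesic is disjoint from its negative. Suppose also that $\ell_{\mu n}=\{y_n=b_\mu\}$, with distinct $b_\mu\in(0,1/2)$. Then the $L_\mu$ are Lagrangian, they satisfy (3), and they embed in $X$ as disjoint tori. The directions in the first $n-1$ factors can be arbitrary rational directions. Below we specify only these directions.

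**Theorem 4-2-1.** *For every $n\ge5$ there is a union $M$ of four disjoint special Lagrangian tori in $X_{(i,\dots,i)}$ for which a local model is the product of $\mathbb R^d$ with the cone over $S^2\times S^2$.*

*Proof.* For $\mu=1,\dots,4$, take the direction $e^{i\pi\mu/4}$ in the first four factors and the direction $1$ in the others. Then $\Omega_{\tau^0}$ is real on $L_\mu$. We have
$$dx_j+\tau_jdy_j=\frac{(dx_j+i\,dy_j)+w_j(dx_j-i\,dy_j)}{1+w_j}.$$
So (4) says that the four functions $\varphi_\mu=\operatorname{Im}\sum_{j=1}^4\log(1+i^{-\mu}w_j)$ are equal. Modulo terms of order at least three,
$$\varphi_4-\varphi_2=2\operatorname{Im}\sum w_j,\qquad\varphi_3-\varphi_1=2\operatorname{Re}\sum w_j,$$
$$\varphi_1+\varphi_3-\varphi_2-\varphi_4=2\operatorname{Im}\sum w_j^2 .$$
The first two equations define a submanifold tangent to $\{\sum w_j=0\}$. On it, the third function has a nondegenerate critical point of signature $(3,3)$. Apply Proposition 3-2-2 and the Morse lemma. ∎

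We now allow many tori. An *angle system* is a finite system of equations on $\mathfrak H^N$, each of the form
$$\operatorname{Im}\prod_{j\in J}(\tau_j-q_j)=0,\qquad J\subset\{1,\dots,N\},\quad q_j\in\mathbb Q. \tag{5}$$

**Proposition 4-2-2.** *Let $V\subset\mathbb R^m$ be the real analytic space defined by polynomials $P_1,\dots,P_l\in\mathbb Q[t_1,\dots,t_m]$, and let $p\in V$. There is an angle system whose germ at some solution is isomorphic, as a real analytic space, to $(V,p)\times(\mathbb R^e,0)$ for some $e$.*

*Proof.* Write $\tau_j=(u_j+i)/v_j$, with $u_j\in\mathbb R$ and $v_j>0$. Then $\tau_j-q=(u_j-qv_j+i)/v_j$. We call the functions $u_j-qv_j$, for $q\in\mathbb Q$, the *slopes* of the variable $\tau_j$. For slopes $a,b,c,d$ of distinct variables, the equations (5) with two, three and four factors are, up to units,
$$a+b=0, \tag{A}$$
$$ab+bc+ca=1, \tag{B}$$
$$abc+abd+acd+bcd=a+b+c+d. \tag{C}$$

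Start with $m$ variables and no equations. Put $t_j=u_j$, and choose a base point with $t=p$.

An *enlargement* adds variables and equations and extends the base point to a solution. We require the differentials of the new equations with respect to the new coordinates to be linearly independent. By the implicit function theorem, an enlargement multiplies the solution germ by a Euclidean germ.

Call an analytic germ $g(t)$ at $p$ *available* if, after some enlargement, it equals a slope on the solution germ. The $t_j$ are available. Finitely many available germs can be realized at once, by using disjoint sets of new variables. We show that every polynomial over $\mathbb Q$ is available.

*Copies.* If $g$ is a slope, the equation $g+u=0$ of type (A) makes $-g$ a slope of a new variable. Repeating this gives a new copy of $g$. So the requirement that the variables be distinct is no restriction.

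*The constant $1$.* Take a new variable whose slope $u$ has base value $1$, and make three copies of $u$. Equation (C) for these four slopes reads $4u^3=4u$. The root $u=1$ is simple, so this is an enlargement, and $1$ is available.

*Linear combinations.* Let $g,h$ be available, with $g(p)>h(p)$. Using (A) with $-g$ and $-h$, impose $u=g$ and $u-v=h$ on a new variable. This is possible because $v=g-h>0$. The slopes of the new variable are
$$(1-q)g+qh,\qquad q\in\mathbb Q. \tag{6}$$
By symmetry, (6) is available whenever $g(p)\ne h(p)$.

Taking $g=1$ and $h=-1$ gives all rational constants. It follows that $2q-g$ is available for every rational $q\ne g(p)$. Two such reflections, with suitably chosen centres, give $g+q'$ for any $q'\in\mathbb Q$. Shifting $g$ and shifting back now removes the condition $g(p)\ne h(p)$ from (6). Hence the available germs form a $\mathbb Q$-vector space.

*Products.* If $g(p)\ne0$, apply (B) with $a=g$, $b=0$ and a new slope $c$. This shows that $1/g$ is available. If $g(p)\ne\pm1$, the identity
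$$\frac1{g-1}-\frac1{g+1}=\frac2{g^2-1}$$
shows that $g^2$ is available. If $g(p)=\pm1$, apply it to $2g$. Products follow by polarization.

Now make an enlargement in which $P_1,\dots,P_l$ and $0$ are slopes of distinct variables. The solution germ is smooth, and $t_1,\dots,t_m$ are part of a coordinate system on it. Adding the equations $P_j+0=0$ of type (A) gives the required germ. ∎

**Theorem 4-2-3.** *Let $(V,p)$ be as in Proposition 4-2-2. For all sufficiently large $n$ there are a projective manifold $X$ with holonomy $SU(n)$ and a disjoint union $M$ of special Lagrangian tori for which a local model is isomorphic to $(V,p)\times(\mathbb R^d,0)$.*

*Proof.* Take the angle system of Proposition 4-2-2, in $N$ variables, and let $n\ge\max(N+1,3)$. Extend its base point arbitrarily to $\tau^0\in\mathfrak H^n$.

Let $L_1$ have direction $1$ in every factor, so that $Z_1=1$. For each equation (5), take a further torus with direction $\tau^0_j-q_j$ for $j\in J$ and direction $1$ in the other factors. Its period is a nonzero rational multiple of $\prod_{j\in J}(\tau_j-q_j)$, which is real at $\tau^0$. Since the torus is flat, $\operatorname{Im}\Omega_{\tau^0}$ vanishes on it. The equations (4) are now exactly the angle system, and Proposition 3-2-2 applies. ∎

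For example, $V=\{t^2=0\}$ gives a moduli space which is locally a manifold, but of dimension one less than $\dim H^1(\#_{X,M})$. Thus first order deformations can be obstructed even where the underlying space is a manifold.

**Corollary 4-2-4.** *Up to homeomorphism and Euclidean factors, the germs of the spaces $\mathfrak M(X,M)$ are exactly the germs of real analytic sets. Each of them occurs, for all sufficiently large $n$, with holonomy $SU(n)$ and with $M$ a disjoint union of tori. Each also occurs in $\mathfrak M_{KE}(X,M)$.*

*Proof.* Every germ of $\mathfrak M(X,M)$ is real analytic by Theorem 1-5.

Conversely, Rond [17], refining a theorem of Mostowski, proves that every germ of a real analytic set is homeomorphic to one defined by polynomials with real algebraic coefficients. These coefficients lie in a field $\mathbb Q(\zeta)\subset\mathbb R$. Write them as polynomials in $\zeta$, replace $\zeta$ by a new variable, and add the minimal polynomial of $\zeta$ as an equation. Since $\zeta$ is a simple root, the germ is unchanged, and it is now defined over $\mathbb Q$. Apply Theorems 4-2-3, 1-5 and 1-7. ∎
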